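\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Clifford modules, Lefschetz elements\\[2mm]
and inequalities for Hodge numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
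\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $M$ be a compact K\"ahler $n$-fold with a finite map to a complex
torus. We prove that $(h^{p,q})^2\le h^{p,n-p}h^{q,n-q}$ for all
$p,q$, with equality for tori. This follows from an inequality valid
for every block matrix: the rank of the partial trace is at most the
geometric mean of the ranks of the matrix and of its partial transpose.
We also show that the Macaulay inequalities imposed on a Hilbert
function by a linear Lefschetz element are imposed by a Lefschetz
element of any degree. Both proofs factorize an operator after
tensoring it with a Clifford module.
\end{quote}

{\small\tableofcontents}

\section{Introduction}

\subsection{Lefschetz operators and intermediate degrees}

The hard Lefschetz theorem gives the inequalities
$h^{p,q}\le h^{p+1,q+1}$, $p+q<n$, for a compact K\"ahler $n$-fold.
It says nothing about the two groups $H^{p+1,q}$ and $H^{p,q+1}$ which
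the Lefschetz operator jumps over. Simpson \cite{Si} asked which Hodge
and Betti numbers can occur. Voisin \cite{Vo} observed that for this
question the odd and the even cohomology cannot be treated separately.
Finding all universal inequalities in a given dimension is an open
problem; see \cite{Sch}.

More is known for manifolds with many holomorphic $1$-forms.
Lazarsfeld and Popa \cite{LP}, Lombardi \cite{Lo} and
Gonz\'alez-Alonso \cite{GA} obtained inequalities from the exactness
of complexes given by multiplication with classes of degree one. They
assume that there are no irregular fibrations, or that the $1$-forms
satisfy a non-degeneracy condition.

We use a different property of such manifolds: the Lefschetz class can
be chosen in the form $\omega=\sum\alpha_i\beta_i$, with
$\alpha_i\in H^{1,0}$ and $\beta_i\in H^{0,1}$. Each summand factors
through $H^{p+1,q}$, and also through $H^{p,q+1}$. The sum need not
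factor through either group. Nevertheless, its rank is bounded by the
geometric mean of their dimensions, whatever the number of summands.
The resulting inequalities are Theorem~\ref{thm:hodge} and
Corollary~\ref{cor:middle}. Irregular fibrations are allowed.

The underlying fact, Theorem~\ref{thm:trace}, compares the ranks of a
block matrix, of its partial transpose and of its partial trace. When
the first two matrices are positive semidefinite, a theorem of
P.~Horodecki, Smolin, Terhal and Thapliyal \cite{HSTT} implies that
each of their ranks bounds the third one. Our inequality needs no
positivity and holds over any field. It determines the closed convex
cone generated by the triples of ranks. A different inequality, with
the operator Schmidt rank in place of the rank of the partial trace,
was conjectured in \cite{CHLW} and proved in \cite{SCSH}.

The same question about skipped degrees arises in commutative algebra.
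Stanley \cite{St} showed how a linear Lefschetz element restricts a
Hilbert function. The Hilbert functions which then occur were
classified in \cite{Ha,HMNW}. Multiplication by forms of higher degree
was studied by Migliore and Mir\'o-Roig \cite{MM}. Stanley's argument
uses linearity in an essential way, but we show in
Theorem~\ref{thm:macaulay} that its conclusion holds for forms of any
degree. As a consequence, we classify, in characteristic zero, the
Hilbert functions of Gorenstein algebras which contain a quadric of
maximal rank (Corollary~\ref{cor:gor}).

These results fall short of a solution of Simpson's problem, even for
manifolds which are finite over a torus. Our inequalities for Hodge
numbers are sharp, but we do not claim that they form a complete
system.

\subsection{Maps to complex tori}

We fix the geometric notation. All manifolds are connected. Let $M$ be
a compact K\"ahler manifold of dimension $n$, and $a\colon M\to T$ a
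holomorphic map to a compact complex torus.

\begin{definition}
The {\bf defect} of $a$ is the number $\delta=\dim(M\times_TM)-n$.
The map is {\bf semismall} if $\delta=0$. The manifold $M$ has
{\bf maximal Albanese dimension} if it admits a map $a$ which is
generically finite onto its image.
\end{definition}

Finite maps, and in particular embeddings, are semismall.

\begin{definition}
We call $a$ {\bf admissible} if it is finite, or if both $M$ and $T$
are projective.
\end{definition}

Choose a K\"ahler class $\eta$ on $T$, ample if $T$ is projective, and
put $\omega=a^*\eta$. The following standard statement is explained in
Appendix~\ref{app}.

\begin{proposition}\label{prop:lef}
\leavevmode
\begin{description}
\item[(i)] If $a$ is admissible and $1\le m\le n-\delta-k$, then
multiplication by $\omega^m$ is injective on $H^k(M,\C)$.
\item[(ii)] If $a$ is generically finite onto its image, then
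multiplication by $\omega^{n-p}$ is injective on $H^{p,0}(M)$.
\end{description}
\end{proposition}

\section{Graded algebras and Lefschetz elements}

\subsection{Hilbert functions}

Let $\kk$ be a field and $S=\kk[x_1,\dots,x_r]$, with $\deg x_j=1$.
A {\bf standard graded algebra} is a non-zero quotient $A$ of $S$ by a
homogeneous ideal. We write $h_i=\dim A_i$ and $h_{-1}=0$.

\begin{definition}
A sequence $(g_0,\dots,g_m)$ is an {\bf O-sequence} if it is an initial
segment of the Hilbert function of a standard graded algebra. A
sequence of positive integers $(h_0,\dots,h_e)$ is an
{\bf SI-sequence} if $h_i=h_{e-i}$ for all $i$, and the differences
$h_i-h_{i-1}$, $0\le i\le\lfloor e/2\rfloor$, form an O-sequence.
\end{definition}

O-sequences are described by Macaulay's inequalities, which do not
depend on $\kk$.

\begin{definition}
A standard graded algebra $A=\bigoplus_{i=0}^eA_i$ is {\bf Gorenstein
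of socle degree $e$} if $\dim A_e=1$ and the pairings
$A_i\times A_{e-i}\to A_e$ are perfect. A form $f\in S_d$ has
{\bf maximal rank} on $A$ if each map $f\colon A_i\to A_{i+d}$ is
injective or surjective.
\end{definition}

\begin{theorem}[Billera--Lee \cite{BL}, Stanley \cite{St}]\label{thm:BL}
Let $\operatorname{char}\kk=0$. Every SI-sequence is the Hilbert
function of a Gorenstein algebra with a linear form $\ell$ such that
$\ell^{e-2i}\colon A_i\to A_{e-i}$ is bijective for all $i\le e/2$.
In particular, all powers of $\ell$ have maximal rank.
\end{theorem}

If a linear form $\ell$ is injective on $A_i$ for $i<m$, the numbers
$h_i-h_{i-1}$, $i\le m$, are the dimensions of the components of
$A/\ell A$. Hence they form an O-sequence. For a form of degree $d$,
this argument only describes the differences $h_i-h_{i-d}$.

\subsection{Factorization of Lefschetz operators}

To reach the intermediate degrees, we proceed in three steps.

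\begin{enumerate}
\item Tensor the operator with the identity of a Clifford module. This
multiplies its rank and all dimensions by the same number.
\item Use the Clifford relations to factorize the new operator through
the intermediate degrees.
\item Remove the auxiliary module. For partial traces this is done by
taking tensor powers. For Hilbert functions it is done by replacing
the matrix algebra with a division algebra.
\end{enumerate}

The rank inequalities obtained in this way are linear relatives of the
Pl\"unnecke--Ruzsa inequalities for sumsets \cite{Ru,Pe}; analogues for
division rings are given in \cite{Le}. The use of tensor powers to
remove a constant is borrowed from that subject.

\section{Clifford modules and ranks}

In this section $\kk$ is an arbitrary field. Components of graded
modules are assumed to be finite-dimensional.

\subsection{The spinor module}

Let $\Lambda^\bullet$ be the exterior algebra of $\kk^r$. Denote by
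$\varepsilon_i$ the multiplication by the $i$-th basis vector, and by
$\iota_j$ the contraction with the $j$-th vector of the dual basis.
These operators make $\Lambda^\bullet$ the spinor module over the
Clifford algebra of the hyperbolic form on $\kk^r\oplus(\kk^r)^*$.
We need only the relation
\begin{equation}\label{eq:car}
\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}\Id .
\end{equation}

\begin{definition}
Let $E,F$ be finite-dimensional vector spaces, and let
$X=(X_{ij})\colon E^r\to F^r$ be a matrix with blocks
$X_{ij}\colon E\to F$. Its {\bf partial transpose} is
$X^\Gamma=(X_{ji})\colon E^r\to F^r$; the blocks themselves are not
transposed. Its {\bf partial trace} is
$\Tr X=\sum_iX_{ii}\colon E\to F$.
\end{definition}

\begin{lemma}\label{lem:spinor}
For $0<m<r$ one has
\[
\rk\Tr X\le\frac{m}{r-m+1}\,\rk X+\frac{r-m}{m+1}\,\rk X^\Gamma .
\]
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be the images of $X$ and $X^\Gamma$. Factorizing the
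two matrices through their images, we obtain maps
\[
E\xrightarrow{A_j}W\xrightarrow{B_i}F,\qquad
E\xrightarrow{A'_i}W'\xrightarrow{B'_j}F
\]
such that $X_{ij}=B_iA_j=B'_jA'_i$. By \eqref{eq:car}, on
$E\otimes\Lambda^m$ we have
\begin{multline*}
\Big(\sum_iB_i\otimes\varepsilon_i\Big)\Big(\sum_jA_j\otimes\iota_j\Big)
+\Big(\sum_jB'_j\otimes\iota_j\Big)\Big(\sum_iA'_i\otimes\varepsilon_i\Big)\\
=\sum_{i,j}X_{ij}\otimes(\varepsilon_i\iota_j+\iota_j\varepsilon_i)
=\Tr X\otimes\Id .
\end{multline*}
The first product factors through $W\otimes\Lambda^{m-1}$, and the
second through $W'\otimes\Lambda^{m+1}$. Therefore
\[
\binom rm\rk\Tr X\le\binom r{m-1}\dim W+\binom r{m+1}\dim W' .
\]
It remains to divide by $\binom rm$.
\end{proof}

\subsection{Partial traces}

\begin{theorem}\label{thm:trace}
For every block matrix $X$ over a field,
\[
(\rk\Tr X)^2\le\rk X\cdot\rk X^\Gamma .
\]
\end{theorem}

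\begin{proof}
Put $s=\rk\Tr X$, $w=\rk X$ and $w'=\rk X^\Gamma$. We may assume that
$X\ne0$, so that $w,w'>0$.

{\bf Step 1:} Adding zero blocks increases $r$ and does not change
$s,w,w'$. Given $t>0$, let $r,m\to\infty$ with $m/(r-m)\to t$. Then
Lemma~\ref{lem:spinor} gives $s\le tw+w'/t$. For $t=\sqrt{w'/w}$ we get
$s\le2\sqrt{ww'}$.

{\bf Step 2:} Consider $X^{\otimes N}$ as a matrix with the blocks
$X_{i_1j_1}\otimes\dots\otimes X_{i_Nj_N}$. Its partial transpose is
$(X^\Gamma)^{\otimes N}$, and its partial trace is
$(\Tr X)^{\otimes N}$. Step 1 gives $s^N\le2(ww')^{N/2}$. Take the
$N$-th root and let $N\to\infty$.
\end{proof}

\begin{proposition}
The closed convex cone generated by the triples
$(\rk X,\rk X^\Gamma,\rk\Tr X)$, for block matrices of all sizes, is
\[
\{(w,w',s)\in\mathbb R_{\ge0}^3:\ s^2\le ww'\}.
\]
\end{proposition}

\begin{proof}
The section of this set by the plane $w+w'=1$ is the half-disc
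$(w-\frac12)^2+s^2\le\frac14$, $s\ge0$. So the set is a closed convex
cone, and it contains all the triples by Theorem~\ref{thm:trace}.

Let $Y_a$ be the $a\times a$ block matrix whose $(i,j)$-th block is the
matrix unit $e_{ij}\in\Mat_a(\kk)$. It has rank one. Its partial
transpose is the flip of $\kk^a\otimes\kk^a$, and its partial trace is
the identity. Hence $Y_a\otimes Y_b^\Gamma$ gives the triple
$(b^2,a^2,ab)$. The rays of these triples are dense in the boundary
arc, and the half-disc is the convex hull of this arc.
\end{proof}

\begin{corollary}\label{cor:mean}
Let $R$ be an algebra graded by an abelian group, and $V$ a graded
$R$-module. Fix degrees $u,v,w$. Assume that there is a constant
$c\in\kk^\times$ with $\alpha\beta=c\,\beta\alpha$ for all
$\alpha\in R_u$, $\beta\in R_v$. Then for any
$f=\sum_i\alpha_i\beta_i$, where $\alpha_i\in R_u$ and
$\beta_i\in R_v$, one has
\[
\rk\big(f\colon V_w\to V_{w+u+v}\big)^2\le\dim V_{w+u}\cdot\dim V_{w+v}.
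\]
\end{corollary}

\begin{proof}
Let $X_{ij}=\alpha_i\beta_j\colon V_w\to V_{w+u+v}$. Then $\Tr X=f$,
and $X$ factors through $V_{w+v}$. The $(i,j)$-th block of $X^\Gamma$
is $c\,\beta_i\alpha_j$, so $X^\Gamma$ factors through $V_{w+u}$.
Apply Theorem~\ref{thm:trace}.
\end{proof}

\subsection{Clifford modules for forms of higher degree}

The next lemma says that the generalized Clifford algebra of any form
has a finite-dimensional module. This is known; see \cite{Ch,BH,HUB}.
We include the usual proof, written so that it works in every
characteristic.

\begin{lemma}\label{lem:root}
Let $\kk=\bar\kk$ and $f\in S_d$, $d\ge1$. There exist $N\ge1$ and an
$N\times N$ matrix $G$ of linear forms such that $G^d=f\cdot\Id$.
\end{lemma}

\begin{proof}
Let $\zeta\in\kk$ be a root of the cyclotomic polynomial $\Phi_d$;
then $\zeta^d=1$. The Gaussian binomial coefficients
$\binom dj_t$, $0<j<d$, are divisible by $\Phi_d(t)$ in $\Z[t]$.
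Therefore
\begin{equation}\label{eq:q}
QP=\zeta PQ\quad\Longrightarrow\quad(P+Q)^d=P^d+Q^d .
\end{equation}

We use induction on the number of monomials in $f$, starting with
$G=0$ for $f=0$. Suppose that $G^d=f\cdot\Id$, and let
$\ell_1,\dots,\ell_d$ be linear forms. On a space with the basis
$e_j$, $j\in\Z/d$, define $Ce_j=\ell_je_{j+1}$ and
$Ze_j=\zeta^je_j$. Then
\[
C^d=\ell_1\cdots\ell_d\cdot\Id,\qquad Z^d=\Id,\qquad ZC=\zeta CZ .
\]
Applying \eqref{eq:q} to $P=\Id\otimes C$ and $Q=G\otimes Z$, we obtain
a matrix of linear forms $P+Q$ whose $d$-th power is
$(f+\ell_1\cdots\ell_d)\cdot\Id$.
\end{proof}

\begin{corollary}\label{cor:min}
Let $V$ be a graded $S$-module and $f\in S_d$, $d\ge1$. Then
\[
\rk(f\colon V_i\to V_{i+d})\le\min_{i\le j\le i+d}\dim V_j .
\]
\end{corollary}

\begin{proof}
We may assume that $\kk=\bar\kk$. The map
$f\cdot\Id=G^d\colon V_i^N\to V_{i+d}^N$ factors through each $V_j^N$.
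\end{proof}

\subsection{Linear forms over a division algebra}

We now replace the matrices $G$ by a single linear form with
coefficients in a division algebra. This passage is standard in the
theory of non-commutative rank \cite{FR,IQS}. Forms with coefficients
in a division algebra also appear in the recent work \cite{OA} on the
Eisenbud--Green--Harris conjecture. We use no results from these
papers.

\begin{proposition}\label{prop:div}
Let $\kk=\bar\kk$, and let $A$ be a standard graded algebra. Suppose
that for each $0\le i<m$ there is a form $f_i$ of positive degree which
is injective on $A_i$. Then there exist a division algebra $D$
containing $\kk$ in its center and an element
$\ell\in D\otimes_\kk S_1$, such that the right multiplication by
$\ell$ is injective on $D\otimes_\kk A_i$ for all $0\le i<m$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Lemma~\ref{lem:root} gives matrices of linear forms
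$G_i$ with $G_i^{\deg f_i}=f_i\cdot\Id$. Replacing each $G_i$ by a
direct sum of its copies, we may assume that they have the same size
$N$.

Let $K=\kk(u_1,\dots,u_N)$, and let $\sigma$ permute the variables
cyclically. The twisted Laurent series ring $D=K(\!(t;\sigma)\!)$ is a
division algebra with the center $F=K^\sigma(\!(t^N)\!)$, and
$\dim_FD=N^2$ (\cite[\S14]{La}). The field $F$ is infinite and contains
$\kk$. Fix an isomorphism
$\bar D:=D\otimes_F\bar F\cong\Mat_N(\bar F)$.

{\bf Step 2:} Let $U_i\subset\bar D^r$ be the set of all
$(c_1,\dots,c_r)$ such that the right multiplication by
$\sum c_j\otimes x_j$ is injective on $\bar D\otimes_\kk A_i$. This set
is Zariski open. It contains the tuple of coefficients of $G_i$,
because $bG_i=0$ implies $bf_i=0$, and hence $b=0$. Since $\bar D^r$ is
irreducible, the open set $\bigcap_iU_i$ is non-empty.

The subset $D^r\subset\bar D^r$ is the set of $F$-points of an affine
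space. As $F$ is infinite, it is Zariski dense. Any point of $D^r$ in
$\bigcap_iU_i$ gives the required element $\ell$.
\end{proof}

\section{Inequalities for Hilbert functions and Hodge numbers}

\subsection{Lefschetz elements of arbitrary degree}

\begin{theorem}\label{thm:macaulay}
Let $A$ be a standard graded algebra over any field. Suppose that for
each $0\le i<m$ some form of positive degree is injective on $A_i$.
The form and its degree may depend on $i$. Then
\[
(h_0,\ h_1-h_0,\ \dots,\ h_m-h_{m-1})
\]
is an O-sequence.
\end{theorem}

\begin{proof}
We may assume that $\kk=\bar\kk$. Take $D$ and $\ell$ from
Proposition~\ref{prop:div}, and put $A_D=D\otimes_\kk A$. The right
multiplication by $\ell$ is a homomorphism of left $A_D$-modules. It
has degree one and is injective in degrees less than $m$. Therefore its
cokernel $Q=A_D/A_D\ell$ satisfies
\[
\dim_DQ_i=h_i-h_{i-1}\qquad(0\le i\le m).
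\]

We have $Q=D[x_1,\dots,x_r]/J$, where the variables are central and
$J$ is a proper homogeneous left ideal. Fix a monomial order. The set
of leading monomials of non-zero elements of $J$ is stable under
multiplication by the variables. Hence it spans a monomial ideal
$J'\subset S$. Gaussian elimination over the division algebra $D$ shows
that $\dim_DJ_i$ equals the number of leading monomials of degree $i$.
Thus $\dim_DQ_i=\dim_\kk(S/J')_i$ for all $i$.
\end{proof}

\begin{corollary}\label{cor:gor}
If some quadric has maximal rank on a Gorenstein algebra $A$, then the
Hilbert function of $A$ is an SI-sequence. In characteristic zero,
every SI-sequence occurs in this way.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{thm:BL}. For the first,
let $f$ be the quadric and $e$ the socle degree. We may assume that
$e\ge2$.

If $f$ is injective on $A_j$, $j\le e$, then it is injective on $A_i$
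for all $i\le j$. Indeed, let $0\ne b\in A_i$. The pairing is perfect
and $A$ is generated in degree one, so there is $c\in A_{j-i}$ with
$bc\ne0$. Then $fbc\ne0$.

Now put $i=\lfloor e/2\rfloor-1$. If $f\colon A_i\to A_{i+2}$ is
surjective, its adjoint $f\colon A_{e-i-2}\to A_{e-i}$ is injective,
and $e-i-2\ge i$. So in both cases of maximal rank, $f$ is injective on
$A_0,\dots,A_i$. Apply Theorem~\ref{thm:macaulay} with
$m=\lfloor e/2\rfloor$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:macaulay} does not give an injective
linear form with scalar coefficients. Let $\operatorname{char}\kk=2$
and $A=\kk[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$. Every linear form
annihilates itself, over any extension of $\kk$. However,
$x_1x_2+x_3x_4$ maps $A_1$ isomorphically onto $A_3$.
\end{remark}

\subsection{Hodge numbers}

\begin{theorem}\label{thm:hodge}
Let $M$ be a compact K\"ahler $n$-fold with an admissible map of defect
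$\delta$ to a complex torus. Let $p,q\ge0$, $1\le m\le n-\delta-p-q$
and $0\le i,j\le m$. Then
\[
(h^{p,q})^2\le h^{p+i,\,q+j}\cdot h^{p+m-i,\,q+m-j}.
\]
In particular, for $p+q<n-\delta$ one has
\begin{equation}\label{eq:adjacent}
(h^{p,q})^2\le h^{p+1,q}\cdot h^{p,q+1}.
\end{equation}
\end{theorem}

\begin{proof}
The algebra $H^\bullet(T,\C)$ is generated by $H^{1,0}(T)$ and
$H^{0,1}(T)$. Hence $\eta^m$ is a sum of products of a class of type
$(i,j)$ and a class of type $(m-i,m-j)$. The same is true for
$\omega^m=a^*\eta^m$. Classes of these two types commute up to a fixed
sign. Apply Corollary~\ref{cor:mean} to the bigraded algebra
$R=V=H^{\bullet,\bullet}(M)$. It gives
\begin{equation}\label{eq:rank}
\rk\big(\omega^m|_{H^{p,q}(M)}\big)^2
\le h^{p+i,\,q+j}\cdot h^{p+m-i,\,q+m-j}.
\end{equation}
This holds for any holomorphic map $a$ and any $m\ge1$. Under our
assumptions, the rank on the left equals $h^{p,q}$ by
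Proposition~\ref{prop:lef}(i).
\end{proof}

\begin{corollary}\label{cor:middle}
Suppose that $M$ has an admissible semismall map to a torus. Then for
all $0\le p,q\le n$ one has
\begin{equation}\label{eq:middle}
(h^{p,q})^2\le h^{p,n-p}\cdot h^{q,n-q}.
\end{equation}
For $q=0$ this inequality holds on every compact K\"ahler manifold of
maximal Albanese dimension.
\end{corollary}

\begin{proof}
For $p+q=n$ it is an equality, by Hodge symmetry. For $p+q<n$, take
$m=n-p-q$ and $(i,j)=(0,m)$ in Theorem~\ref{thm:hodge}. The case
$p+q>n$ follows, because both sides are invariant under
$(p,q)\mapsto(n-p,n-q)$. For the last statement, use \eqref{eq:rank}
and Proposition~\ref{prop:lef}(ii).
\end{proof}

\begin{remark}
For a torus one has $h^{p,q}=\binom np\binom nq$, so \eqref{eq:middle}
is an equality for all $p,q$. The range in \eqref{eq:adjacent} is also
optimal. Indeed, let $M=T\times\mathbb P^\delta$, where $T$ is an
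abelian variety of dimension $n-\delta$. The projection to $T$ has
defect $\delta$. For $(p,q)=(n-\delta,0)$, the left side of
\eqref{eq:adjacent} equals $1$ and the right side vanishes.
\end{remark}

\appendix

\section{Hard Lefschetz theorem for classes coming from a torus}
\label{app}

We deduce Proposition~\ref{prop:lef} from published results.

\subsection{Finite maps}

By a theorem of Demailly and P\u aun \cite{DP}, a nef class on a
compact K\"ahler manifold is K\"ahler if its top self-intersection on
every irreducible subvariety of positive dimension is positive. When
$a$ is finite, $\omega=a^*\eta$ has these properties. In this case
$\delta=0$, and part (i) is the usual hard Lefschetz theorem.

\subsection{Projective maps}

Let $M$ and $T$ be projective. The decomposition theorem gives an
isomorphism
\[
Ra_*\C_M[n]\cong\bigoplus_{b=-\delta}^{\delta}P_b[-b],
\]
where $P_b$ are perverse sheaves on $T$. They satisfy the hard
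Lefschetz theorem: for all $j\ge0$, the map
$\eta^j\colon H^{-j}(T,P_b)\to H^j(T,P_b)$ is bijective. For both
statements, see \cite{BBD,dCM}. We obtain a decomposition
\[
H^k(M,\C)\cong\bigoplus_{b=-\delta}^{\delta}H^{-(n+b-k)}(T,P_b),
\]
in which $\omega$ acts as $\eta$. If $m\le n-\delta-k$, then
$m\le n+b-k$ for each $b$. Hence $\eta^m$ is injective on each summand.
This proves (i).

\subsection{Holomorphic forms}

Let $a$ be generically finite onto its image. Then $\omega$ is
represented by a semipositive form $\theta$ which is positive on a
dense open set. For a non-zero holomorphic $p$-form $\alpha$, the form
$(\sqrt{-1})^{p^2}\alpha\wedge\bar\alpha\wedge\theta^{n-p}$ is
non-negative, and it is positive on a non-empty open set. Its integral
is positive, so $\omega^{n-p}[\alpha]\ne0$. This proves (ii).

{\small
\begin{thebibliography}{HMNW}

\bibitem[BH]{BH} Backelin, J., Herzog, J.,
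{\em On Ulrich-modules over hypersurface rings},
in: Commutative algebra (Berkeley, 1987), Springer, 1989, 63--68.

\bibitem[BBD]{BBD} Beilinson, A., Bernstein, J., Deligne, P.,
{\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BL]{BL} Billera, L., Lee, C.,
{\em A proof of the sufficiency of McMullen's conditions for
$f$-vectors of simplicial convex polytopes},
J. Combin. Theory Ser. A 31 (1981), 237--255.

\bibitem[CHLW]{CHLW} Cadney, J., Huber, M., Linden, N., Winter, A.,
{\em Inequalities for the ranks of multipartite quantum states},
Linear Algebra Appl. 452 (2014), 153--171.

\bibitem[dCM]{dCM} de Cataldo, M., Migliorini, L.,
{\em The Hodge theory of algebraic maps},
Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[Ch]{Ch} Childs, L.,
{\em Linearizing of $n$-ic forms and generalized Clifford algebras},
Linear and Multilinear Algebra 5 (1978), 267--278.

\bibitem[DP]{DP} Demailly, J.-P., P\u aun, M.,
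{\em Numerical characterization of the K\"ahler cone of a compact
K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[FR]{FR} Fortin, M., Reutenauer, C.,
{\em Commutative/noncommutative rank of linear matrices and subspaces
of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem[GA]{GA} Gonz\'alez-Alonso, V.,
{\em Grassmannian BGG complexes and Hodge numbers of irregular
varieties}, arXiv:1309.3416.

\bibitem[Ha]{Ha} Harima, T.,
{\em Characterization of Hilbert functions of Gorenstein Artin algebras
with the weak Stanley property},
Proc. Amer. Math. Soc. 123 (1995), 3631--3638.

\bibitem[HMNW]{HMNW} Harima, T., Migliore, J., Nagel, U., Watanabe, J.,
{\em The weak and strong Lefschetz properties for Artinian
$K$-algebras}, J. Algebra 262 (2003), 99--126.

\bibitem[HUB]{HUB} Herzog, J., Ulrich, B., Backelin, J.,
{\em Linear maximal Cohen--Macaulay modules over strict complete
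intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[HSTT]{HSTT} Horodecki, P., Smolin, J., Terhal, B., Thapliyal, A.,
{\em Rank two bipartite bound entangled states do not exist},
Theoret. Comput. Sci. 292 (2003), 589--596.

\bibitem[IQS]{IQS} Ivanyos, G., Qiao, Y., Subrahmanyam, K. V.,
{\em Non-commutative Edmonds' problem and matrix semi-invariants},
Comput. Complexity 26 (2017), 717--763.

\bibitem[La]{La} Lam, T. Y.,
{\em A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[LP]{LP} Lazarsfeld, R., Popa, M.,
{\em Derivative complex, BGG correspondence, and numerical inequalities
for compact K\"ahler manifolds}, Invent. Math. 182 (2010), 605--633.

\bibitem[Le]{Le} Lecouvey, C.,
{\em Pl\"unnecke and Kneser type theorems for dimension estimates},
Combinatorica 34 (2014), 331--358.

\bibitem[Lo]{Lo} Lombardi, L.,
{\em Inequalities for the Hodge numbers of irregular compact K\"ahler
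manifolds}, arXiv:1103.1704.

\bibitem[MM]{MM} Migliore, J., Mir\'o-Roig, R. M.,
{\em Ideals of general forms and the ubiquity of the weak Lefschetz
property}, J. Pure Appl. Algebra 182 (2003), 79--107.

\bibitem[OA]{OA} OpenAI,
{\em Commuting division-coefficient forms and the Artinian
Eisenbud--Green--Harris conjecture},
preprint, September 2026, github.com/openai/math.

\bibitem[Pe]{Pe} Petridis, G.,
{\em New proofs of Pl\"unnecke-type estimates for product sets in
groups}, Combinatorica 32 (2012), 721--733.

\bibitem[Ru]{Ru} Ruzsa, I.,
{\em An application of graph theory to additive number theory},
Scientia Ser. A 3 (1989), 97--109.

\bibitem[Sch]{Sch} Schreieder, S.,
{\em On the construction problem for Hodge numbers}, arXiv:1301.0478.

\bibitem[Si]{Si} Simpson, C.,
{\em The construction problem in K\"ahler geometry},
in: Different faces of geometry, Kluwer/Plenum, 2004, 365--402.

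\bibitem[SCSH]{SCSH} Song, Z., Chen, L., Sun, Y., Hu, M.,
{\em A complete picture of the four-party linear inequalities in terms
of the $0$-entropy}, IEEE Trans. Inform. Theory 69 (2023).

\bibitem[St]{St} Stanley, R.,
{\em The number of faces of a simplicial convex polytope},
Adv. Math. 35 (1980), 236--238.

\bibitem[Vo]{Vo} Voisin, C.,
{\em Hodge structures on cohomology algebras and geometry},
arXiv:math/0703523.

\end{thebibliography}
}

\end{document}
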